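\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\origin}{\mathcal O}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\swap}{swap}

\begin{document}

\title[Triangular walks and Motzkin paths by two reflections]
{From Motzkin paths of bounded amplitude to triangular walks by two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mortimer and Prellberg showed that walks starting at a corner of a triangle of side $L$ are equinumerous with two-colored Motzkin paths of amplitude at most $L$. Courtiel, Elvey Price and Marcovici found the first bijections. We give a shorter bijective proof.

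Among the paths that start at the bottom of a strip of height $L+1$, take the number that end at the bottom minus the number that end at the top. One reflection shows that this difference counts the Motzkin paths, and another that it counts the triangular walks. Alternating the two reflections gives the bijection. The argument needs no computation, and it covers both colors and both parities of $L$ at once.
\end{abstract}

\maketitle

\section{Introduction}

A bijection between two families of lattice walks rarely survives when a new boundary is added. Walks in a wedge of the triangular lattice are an example. Several simple bijections match them with Motzkin paths, but these maps fail once the wedge is closed into a triangle and the Motzkin paths are bounded, even though the two families remain equinumerous~\cite{MP}. The bijections of~\cite{CEM} for the bounded problem were therefore built by other means.

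This paper shows that one of the classical maps can be repaired. When its output leaves the triangle, we apply two reflections to the input and try again. We first define the objects, then state the theorem and review earlier work.

\subsection{Triangular paths}

For $x=(x_1,x_2)\in\N^2$, write $|x|=x_1+x_2$. The triangle of side $L\geq0$ is
\[\T_L=\{x\in\N^2:|x|\leq L\},\]
and $\origin=(0,0)$ is one of its corners. This is the lattice of~\cite{CEM}, with the third coordinate $x_3=L-|x|$ left implicit. The \emph{forward steps} are
\[s_1=(1,0),\qquad s_2=(-1,1),\qquad s_3=(0,-1),\]
and the \emph{backward steps} are $\overline{s_i}=-s_i$. Exchanging the two coordinates preserves $\N^2$ and $\T_L$, and turns $s_1,s_2,s_3$ into $\overline{s_3},\overline{s_2},\overline{s_1}$.

\begin{Definition}[Quadrant paths, triangular paths]
A \emph{quadrant path} is a walk in $\N^2$ using these six steps. It is \emph{triangular} if it stays in $\T_L$. Its \emph{direction vector} is the word $W\in\{F,B\}^n$ that records which steps are forward and which are backward. Unless stated otherwise, these paths start at $\origin$.
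\end{Definition}

\subsection{Motzkin paths and amplitude}

A \emph{height path} of length $n$ is a sequence $h=(h_0,\dots,h_n)$ in $\N$ whose increments, called \emph{letters}, belong to $\{1,0,-1\}$. We draw the letters as $\nearrow,\rightarrow,\searrow$. The path is a \emph{Motzkin prefix} if $h_0=0$, and a \emph{Motzkin path} if $h_0=h_n=0$.

\begin{Definition}[Amplitude]
A Motzkin path of maximum height $H$ has \emph{amplitude} $2H+1$ if it has a horizontal step at height $H$, and $2H$ otherwise.
\end{Definition}

For a nonempty path, the largest sum $h_{t-1}+h_t$ is $2H$ in the first case and $2H-1$ in the second. So the amplitude is at most $L$ if and only if
\begin{equation}\label{eq:amp}
h_{t-1}+h_t\leq L-1\qquad\text{for }1\leq t\leq n.
\end{equation}

\subsection{The theorem of Mortimer and Prellberg}

\begin{Theorem}\label{theo:main}
For all $L,n\geq0$ and $W\in\{F,B\}^n$, the algorithm of Subsection~\ref{ss:bijection} is a bijection from the Motzkin paths of length $n$ and amplitude at most $L$ to the triangular paths of $\T_L$ starting at $\origin$ with direction vector $W$.
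\end{Theorem}

Read $W$ as a coloring of the Motzkin path, with $F$ for black and $B$ for white. Taking the union over all $W$ with $p$ letters $F$ and $q$ letters $B$ gives the statement for which Mortimer and Prellberg requested a bijection.

\begin{Corollary}[{\cite[Corollary 4]{MP}}]
The triangular paths of $\T_L$ starting at $\origin$ with $p$ forward and $q$ backward steps are in bijection with the bicolored Motzkin paths of amplitude at most $L$ with $p$ black and $q$ white steps.
\end{Corollary}

The proof in~\cite{MP} uses the kernel method. Courtiel, Elvey Price and Marcovici~\cite{CEM} gave two bijective proofs. The first is a recursion that relies on a rewriting system for changing the direction vector. The second derives from a polynomial identity the existence of a transducer, called a \emph{scaffolding}, and makes one explicit with twelve cases. Elizalde~\cite{Eli} later explained the rewriting system by cylindric growth diagrams. Huh, Kim, Krattenthaler and Okada~\cite{HKKO} placed the forward case in a family of identities for cylindric tableaux, which they proved algebraically.

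For the unbounded problem, bijections go back to Gouyou-Beauchamps~\cite{GB} and Eu~\cite{Eu}. The five rules that we use are those of the transducer of Bostan, Chyzak and Mahboubi, as presented by Chyzak and Yeats~\cite[Section 3]{CY}, who also treat two colors. We reprove the little that we need about them. Our first reflection is the usual reflection principle (see~\cite{GZ}), and the final iteration is the standard one behind the involution principle of Garsia and Milne~\cite{GM} (see also~\cite{vL}). The new ingredient is the second reflection, Lemma~\ref{lem:swap}. The memory of the transducer ranges over a rectangle, and at the moment the walk leaves the triangle, the central symmetry of this rectangle turns the strip upside down.

\subsection{Outline of the paper}

Section~\ref{s:quadrant} recalls the unbounded bijection, and Section~\ref{s:reflections} proves Theorem~\ref{theo:main}. Section~\ref{s:complements}, which the proof does not use, recovers two refinements from~\cite{CEM}: a formula for an arbitrary starting point, and a bijection that runs in linear time.

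\section{From Motzkin prefixes to quadrant paths}\label{s:quadrant}

Think of $x\in\N^2$ as two boxes holding $x_1$ and $x_2$ tokens. The step $s_1$ adds a token to box 1, the step $s_2$ moves a token from box 1 to box 2, and the step $s_3$ removes a token from box 2. We paint each token red or blue.

\begin{Definition}[Marks]
A \emph{mark} of $x$ is a point $r\in\N^2$ with $r_1\leq x_1$ and $r_2\leq x_2$. It gives the number of red tokens in each box. Its \emph{height} is $|r|$.
\end{Definition}

The following rules read a letter, perform a forward step, and change the mark $r$ into a mark $r'$. In each of them, the height of the mark changes by the letter read.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|l|cc}
rule & letter & before & action & step & after\\ \hline
1 & $\nearrow$ & & add a red token to box 1 & $s_1$ & $r'_1>0$\\
2 & $\rightarrow$ & $r_1=0$ & add a blue token to box 1 & $s_1$ & $r'_1=0$\\
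3 & $\rightarrow$ & $r_1>0$ & move a red token to box 2 & $s_2$ & $r'_2>0$\\
4 & $\searrow$ & $r_2=0$ & move a red token to box 2, paint it blue & $s_2$ & $r'_2=0$\\
5 & $\searrow$ & $r_2>0$ & remove a red token from box 2 & $s_3$ &
\end{tabular}
\end{center}
To perform a backward step instead, use the same rules with the two boxes exchanged.

\begin{Lemma}\label{lem:step}
Fix $x\in\N^2$ and a direction, forward or backward. The rules give a bijection between
\begin{itemize}
\item the pairs $(r,\varepsilon)$, where $r$ is a mark of $x$ and $\varepsilon$ is a letter with $|r|+\varepsilon\geq0$;
\item the pairs $(\sigma,r')$, where $\sigma$ is a step of that direction with $x+\sigma\in\N^2$, and $r'$ is a mark of $x+\sigma$.
\end{itemize}
\end{Lemma}

\begin{proof}
By symmetry, assume that the direction is forward. Each pair $(r,\varepsilon)$ matches exactly one rule through the columns ``letter'' and ``before''. The token required by this rule is present; for rule 4, this is because $|r|\geq1$ and $r_2=0$.

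Each pair $(\sigma,r')$ matches exactly one rule through the columns ``step'' and ``after'', and this rule can be undone. For rules 2 and 4, the box that $\sigma$ fills is nonempty and has no red token, so it has a blue one. For the other rules it is immediate. Finally, each action leads from its condition ``before'' to its condition ``after'', and undoing it leads back.
\end{proof}

From now on, fix $W\in\{F,B\}^n$. Start with empty boxes and read a Motzkin prefix $h$, using the direction $W_t$ for the $t$-th letter. This produces a quadrant path $\omega$, with successive positions $z_0=\origin,z_1,z_2,\dots$, and a final mark $r$. We write $\Phi(h)=(\omega,r)$. The mark at time $t$ has height $h_t$, so
\begin{equation}\label{eq:below}
h_t\leq|z_t|.
\end{equation}
Since $\origin$ has only one mark, repeated use of Lemma~\ref{lem:step} gives the following.

\begin{Proposition}\label{prop:Phi}
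For each $t\leq n$, the map $\Phi$ is a bijection from the Motzkin prefixes of length $t$ to the pairs formed by a quadrant path with direction vector $(W_1,\dots,W_t)$ and a mark of its endpoint.
\end{Proposition}

\section{A bijection by two reflections}\label{s:reflections}

Set $K=L+1$. Let $\Ss$ be the set of Motzkin prefixes of length $n$ that stay in the strip $[0,K]$ and end at height $0$ or $K$. Split it as $\Ss=\Ss_0\sqcup\Ss_K$ according to the final height. We show that both families of Theorem~\ref{theo:main} are counted by $|\Ss_0|-|\Ss_K|$.

\subsection{Reflection in the middle of the strip}

\begin{Definition}[Fold]
The $t$-th step of $h\in\Ss$ is \emph{central} if $|h_{t-1}+h_t-K|\leq1$. If $h$ has a central step, let $t$ be the index of the last one. Then $\fold(h)$ is obtained by replacing $h_k$ with $K-h_k$ for all $k\geq t$.
\end{Definition}

\begin{Lemma}\label{lem:fold}
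The paths of $\Ss$ with no central step are the Motzkin paths of length $n$ and amplitude at most $L$. On the other paths of $\Ss$, the map $\fold$ is an involution that exchanges the final heights $0$ and $K$.
\end{Lemma}

\begin{proof}
The first of the sums $h_{t-1}+h_t$ is at most $K$, and consecutive sums differ by at most $2$. So the sums cannot exceed $L-1$ without taking one of the values $K-1,K,K+1$. Having no central step is thus equivalent to~\eqref{eq:amp}. A Motzkin prefix satisfying~\eqref{eq:amp} stays below height $K$, and the first claim follows.

Two heights $h_{t-1},h_t$ form a central step exactly when $h_{t-1}$ is within distance $1$ of both $h_t$ and $K-h_t$. Hence, after folding, the $t$-th step is still a legal step and is still central. Each later step has both of its ends reflected, so it remains legal and not central. A second fold therefore uses the same $t$ and restores $h$.
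\end{proof}

\subsection{Reflection in the center of the rectangle}

\begin{Definition}[Swap]
A path $h\in\Ss$ \emph{overflows} if its quadrant path leaves $\T_L$. In that case, let $t$ be the first time it does so, and note that $|z_t|=K$. Write $\Phi(h_0,\dots,h_t)=(\omega,r)$. We define $g=\swap(h)$ by
\[(g_0,\dots,g_t)=\Phi^{-1}(\omega,\,z_t-r),\qquad g_k=K-h_k\quad\text{for }k\geq t.\]
\end{Definition}

In words, we exchange red and blue at the moment of overflow, rewind along the same quadrant path, and turn the unread part of $h$ upside down. The two formulas for $g_t$ agree, because $|z_t-r|=K-h_t$.

\begin{Lemma}\label{lem:swap}
The paths of $\Ss$ that do not overflow all end at height $0$, and $\Phi$ puts them in bijection with the triangular paths of direction vector $W$. On the other paths of $\Ss$, the map $\swap$ is an involution that exchanges the final heights $0$ and $K$.
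\end{Lemma}

\begin{proof}
If $h$ does not overflow, then $h_n\leq L$ by~\eqref{eq:below}. So $h_n=0$, and the final mark is $(0,0)$. Conversely, if $\omega$ is triangular, then $\Phi^{-1}(\omega,(0,0))$ ends at height $0$ and belongs to $\Ss$ by~\eqref{eq:below}. This proves the first claim.

Now suppose that $h$ overflows at time $t$, and let $g=\swap(h)$. For $k\leq t$, inequality~\eqref{eq:below} gives $g_k\leq|z_k|\leq K$. Hence $g\in\Ss$, with $g_n=K-h_n$. The quadrant paths of $g$ and $h$ share their first $t$ steps, so $g$ also overflows at time $t$. Its mark at that time is $z_t-r$, so a second swap restores $h$.
\end{proof}

\subsection{The bijection}\label{ss:bijection}

Each of the two lemmas matches $\Ss_K$ with a part of $\Ss_0$. One leaves the Motzkin paths unmatched and the other the triangular paths, so these are equinumerous. To pass from one family to the other, we alternate the two matchings.

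\medskip
\noindent\textbf{Algorithm.}
\begin{quote}
\textbf{input:} a Motzkin path $h$ of amplitude at most $L$\\
\textbf{while} $h$ overflows \textbf{do} $h\gets\fold(\swap(h))$\\
\textbf{return} the quadrant path of $h$
\end{quote}

\noindent\textbf{Inverse algorithm.}
\begin{quote}
\textbf{input:} a triangular path $\omega$ with direction vector $W$\\
$h\gets\Phi^{-1}(\omega,(0,0))$\\
\textbf{while} $h$ has a central step \textbf{do} $h\gets\swap(\fold(h))$\\
\textbf{return} $h$
\end{quote}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:swap}, $\swap$ is a bijection from the overflowing paths of $\Ss_0$ to $\Ss_K$. By Lemma~\ref{lem:fold}, $\fold$ is a bijection from $\Ss_K$ to the paths of $\Ss_0$ that have a central step.

On the finite set $\Ss_0$, draw an arrow from each overflowing $h$ to $\fold(\swap(h))$. Every vertex has at most one incoming and at most one outgoing arrow, so the graph consists of cycles and chains, where a chain may be a single vertex. The first vertices of the chains are the paths with no central step, that is, the Motzkin paths of amplitude at most $L$. The last vertices are the paths that do not overflow, which $\Phi$ identifies with the triangular paths of direction vector $W$. The two algorithms traverse each chain in opposite directions.
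\end{proof}

\begin{Example}
Take $L=2$, $W=(F,F,F,B)$ and $h=(0,0,0,1,0)$. Rules 2, 2, 1 produce $s_1,s_1,s_1$, so $h$ overflows at $z_3=(3,0)$ with mark $(1,0)$. We replace this mark by $(2,0)$ and undo rules 1, 1, 2, which gives $\swap(h)=(0,0,1,2,3)$. The only central step of this path is the third, and folding gives $(0,0,1,1,0)$. This path does not overflow, and the algorithm returns $(s_1,s_1,s_2,\overline{s_2})$.
\end{Example}

\section{Two complements}\label{s:complements}

\subsection{Starting anywhere in the triangle}

The same two reflections give the formula of~\cite{CEM} for an arbitrary starting point, and show that the count does not depend on $W$. For $0\leq i\leq L/2$, let $m_n(i)$ be the number of height paths of length $n$ from $i$ to $0$ that satisfy~\eqref{eq:amp}.

\begin{Corollary}
Let $z=(x_1,x_2)\in\T_L$ and $x_3=L-|z|$. For every $W\in\{F,B\}^n$, the number of triangular paths starting at $z$ with direction vector $W$ is $\sum_{0\leq i\leq L/2}p_i\,m_n(i)$, where $p_i$ is the coefficient of $y^i$ in
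\[(1+y+\dots+y^{x_1})(1+y+\dots+y^{x_2})(1-y^{x_3+1}).\]
\end{Corollary}

\begin{proof}
Let $c_i$ be the number of marks of $z$ of height $i$. It is the coefficient of $y^i$ in the product of the first two factors. Let $d_i$ be the number of height paths of length $n$ in $[0,K]$ from $i$ to $0$, minus the number from $i$ to $K$.

Run the five rules from $z$, taking as input a mark $r$ of $z$ together with a path that starts at height $|r|$. The proof of Lemma~\ref{lem:swap} applies to these pairs, and shows that the desired number is $\sum_{i=0}^Kc_id_i$. If $i\leq L/2$, then $h_0+h_1\leq K$ for a path starting at $i$, so the proof of Lemma~\ref{lem:fold} gives $d_i=m_n(i)$. Turning the strip upside down gives $d_{K-i}=-d_i$. Hence the number is $\sum_{0\leq i\leq L/2}(c_i-c_{K-i})\,m_n(i)$. Finally, the symmetry $r\mapsto z-r$ gives $c_{K-i}=c_{i-x_3-1}$, so that $c_i-c_{K-i}=p_i$.
\end{proof}

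\subsection{A bijection in linear time}

Like the first bijection of~\cite{CEM}, our algorithm may revisit its input many times, and we claim no polynomial bound on its running time. A single pass suffices if one accepts a longer list of rules. The list below is a scaffolding in the sense of~\cite{CEM}, written so that it can be checked by inspection.

A \emph{state} is a tuple $(a,b,c,d,u,v)\in\N^6$ satisfying
\begin{equation}\label{eq:state}
a+b=u+v,\qquad c+2d+u+2v=L.
\end{equation}
Its \emph{position} is $x=(a+d,b+d)$ and its \emph{height} is $i=d+v$. Then $L-|x|=c+v$ and $L-2i=c+u$. In particular $x\in\T_L$, and:
\begin{itemize}
\item[(i)] the letters $\nearrow,\rightarrow,\searrow$ are allowed from height $i$, in a height path satisfying~\eqref{eq:amp}, exactly when $c+u\geq2$, $c+u\geq1$, $d+v\geq1$, respectively;
\item[(ii)] the steps $s_1,s_2,s_3$ lead to $x$ from a point of $\T_L$ exactly when $a+d\geq1$, $b+d\geq1$, $c+v\geq1$, respectively.
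\end{itemize}
In the table, an action such as $buu\mapsto v$ subtracts $1$ from $b$ and $2$ from $u$, and adds $1$ to $v$. For a backward step, exchange the roles of $a$ and $b$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cl|c|cl}
letter & before & action & step & after\\ \hline
$\nearrow$ & $u\geq2,\ b\geq1$ & $buu\mapsto v$ & $s_3$ & $v\geq1$\\
$\nearrow$ & $u\geq2,\ b=0$ & $aauu\mapsto d$ & $s_2$ & $b=0$\\
$\nearrow$ & $u=1,\ a\geq1$ & $acu\mapsto bv$ & $s_2$ & $b\geq1,\ u=0$\\
$\nearrow$ & $u=1,\ a=0$ & $bcu\mapsto d$ & $s_1$ & $a=0,\ u=0$\\
$\nearrow$ & $u=0$ & $cc\mapsto av$ & $s_1$ & $a\geq1,\ u=0$\\ \hline
$\rightarrow$ & $u\geq1,\ a\geq1$ & $a\mapsto b$ & $s_2$ & $b\geq1,\ u\geq1$\\
$\rightarrow$ & $u\geq1,\ a=0,\ v\geq1$ & $bv\mapsto d$ & $s_1$ & $a=0,\ u\geq1$\\
$\rightarrow$ & $u\geq1,\ a=0,\ v=0$ & $bu\mapsto c$ & $s_3$ & $v=0,\ a=0$\\
$\rightarrow$ & $u=0$ & $c\mapsto au$ & $s_1$ & $a\geq1,\ u=1$\\ \hline
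$\searrow$ & $v\geq1$ & $v\mapsto auu$ & $s_1$ & $a\geq1,\ u\geq2$\\
$\searrow$ & $v=0$ & $d\mapsto acu$ & $s_3$ & $v=0,\ a\geq1$
\end{tabular}
\end{center}

\begin{Proposition}
Start from the state with $c=L$, and read a Motzkin path with these rules, using the direction $W_t$ for the $t$-th letter. This is a bijection between the two sets of Theorem~\ref{theo:main}. It takes $O(n)$ operations in either direction, and the image of a path does not depend on $L$.
\end{Proposition}

\begin{proof}
By symmetry, it suffices to check the forward rules. Each action preserves~\eqref{eq:state}, changes the height by its letter, and changes the position by its step. For each letter the conditions ``before'' partition the states, and for each step the conditions ``after'' do the same.

In every row, the condition ``before'', condition (i) and the equation $a+b=u+v$ ensure that the action keeps all entries nonnegative. The result satisfies ``after'' and (ii). Conversely, ``after'', (ii) and $a+b=u+v$ ensure that the action can be undone, and the result satisfies ``before'' and (i). So the pairs (state at $x$, allowed letter) correspond bijectively to the pairs (step $\sigma$ with $x+\sigma\in\T_L$, state at $x+\sigma$).

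There is exactly one state at $\origin$, and it has height $0$. There is also exactly one state of height $0$ at each $x\in\T_L$, given by $d=v=0$, $(a,b)=x$, $u=|x|$ and $c=L-|x|$. Hence undoing the rules from this state, at the endpoint of a triangular path, inverts the map. The choice of rule never involves $c$ or $L$, which proves the last claim.
\end{proof}

\section{Conclusion}

The bounded correspondence follows from the unbounded one and from the symmetry $r\mapsto x-r$ of a rectangle. Both families are counted by $|\Ss_0|-|\Ss_K|$, and the two involutions that show this combine into a bijection.

Two questions remain. The first is to determine the worst-case number of rounds of the algorithm of Subsection~\ref{ss:bijection}. The second concerns higher dimensions, which we have not treated. An analogue of the exchange of red and blue there might give bijective proofs of the identities of~\cite{HKKO} for cylindric tableaux with more than three rows.

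\end{document}
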